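\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\GeV{\,\mathrm{GeV}}
\def\TeV{\,\mathrm{TeV}}
\def\cm{\,\mathrm{cm}}
\def\DEW{\Delta_{EW}}
\def\sv{\langle\sigma v\rangle}
\def\Yeq{Y_{\rm eq}}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Status of the $Z$-Pole and Higgs-Pole Neutralinos from the GmSUGRA in Light of the LZ Data:\\[2mm] CP Violation Is Required}

\vspace{1cm}
{\bf Abstract}
\end{center}

We study the $Z$-pole and Higgs-pole dark matter (DM) scenarios of the Generalized Minimal Supergravity (GmSUGRA) analytically, with complex $M_1$, $M_2$ and $\mu$. An exact tree-level sum rule shows that when the two CP-even Higgs bosons interfere destructively in spin-independent scattering, the spin-dependent limit bounds the scalar Higgs coupling instead. Together with inequalities for standard freeze-out, it gives bounds that need no scan. The LZ data allow $Z$ exchange to supply at most $47\%$ of the required annihilation, for any phases. For real parameters the two poles together supply at most $48\%$. This holds for every Higgsino mass, slepton spectrum and neutralino DM fraction. A pure Higgs-pole solution needs a CP phase $\phi$ with $|\mu\tan2\beta\sin\phi|\gtrsim9.5$ GeV. Conversely, we construct CP-violating solutions with $\Omega h^2=0.12$ for every $|\mu|$ in $[0.7,1.5]$ TeV. Above 1 TeV they are well below the LZ limits and beyond the present LHC reach, and we estimate that they meet the electron dipole moment limit if the sfermions are heavy. Thus the Higgs pole, recently reported to be closed, is open. We also show that a light neutralino forming all of the DM needs an electroweak fine-tuning measure above 100 for $\tan\beta\ge10$.

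\newpage

\section{Introduction}

The Minimal Supersymmetric Standard Model (MSSM) protects the weak scale and unifies the gauge couplings. With $R$-parity, its Lightest Supersymmetric Particle (LSP) is a dark matter (DM) candidate. The Higgs mass and the null LHC searches make it necessary to ask how much fine-tuning these virtues cost. One may use the high-scale measure of Ref.~\cite{BG} or the electroweak measure $\DEW$ of Ref.~\cite{Baer}. We use the latter.

Ahmed {\it et al.}~\cite{Ahmed} scanned the Generalized Minimal Supergravity (GmSUGRA)~\cite{LN} with $\mu>0$ and $\DEW\le50$. They found $Z$-pole, Higgs-pole and Higgsino LSP solutions. LHC searches removed pole points with Higgsino masses up to 300 GeV and 460 GeV respectively, while points with $\DEW\sim20$ survived at both poles. Later data narrowed these regions~\cite{Pozzo,Wang}. After the first LZ result, light Higgsinos remained for $\mu<0$, at 125--160 GeV in the phenomenological MSSM~\cite{Barman} and at 175--215 GeV in the GmSUGRA~\cite{Khan}. For this sign the light and heavy Higgs bosons $h$ and $H$ can cancel in spin-independent (SI) scattering~\cite{HW}.

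The strongest result to date is due to Bao, Bisal and Cao~\cite{Bao}. They observe that the relic density sets a floor on the SI and spin-dependent (SD) rates. With one-loop vertices and the 2024 LZ data~\cite{LZ}, they conclude that both poles are closed, also for a subdominant neutralino. Their scan has real parameters, $0.3\le\mu/{\rm TeV}\le1$, $0.8\le m_A/{\rm TeV}\le2$ and 3 TeV sleptons. Their general argument assumes that the scattering amplitude has no cancellations. Light neutralinos have since been reconsidered with a modified cosmology~\cite{BSS}.

A pseudoscalar Higgs coupling is a known way to evade SI limits. It has been used in Higgs-portal and singlet-doublet models, including at the Higgs pole~\cite{portal}, and in the MSSM by Carena {\it et al.}~\cite{Carena}. In the MSSM, however, it comes with a $Z$ coupling. The benchmark of Ref.~\cite{Carena} has $\sigma^{SD}_n=1.36\times10^{-41}\cm^2$, more than twenty times the present limit.

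In this work we determine which pole scenarios survive when the scan ranges and the assumption of real parameters are dropped. We show that the $Z$ pole is closed for all phases. The Higgs pole is closed for all real parameters, including the $h$--$H$ cancellation region and the light Higgsino windows of Refs.~\cite{Barman,Khan}. We derive the least CP violation that it needs, and then construct solutions with the full DM density in standard cosmology. These show that the closure found in Ref.~\cite{Bao} does not extend to the complex MSSM. We use tree-level couplings, so Ref.~\cite{Bao} remains the more precise calculation within its scan range. Our numbers come from the displayed formulas and not from a scan or simulation.

Section~\ref{model} contains the model and the sum rule, and Section~\ref{ewft} relates the $Z$ coupling to fine-tuning. Section~\ref{proc} gives our assumptions and the freeze-out inequalities. The results are derived in Section~\ref{res} and compared with the LHC and other searches in Section~\ref{lhc}. We conclude in Section~\ref{dc}.

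\section{The Electroweak SUSY from the GmSUGRA with CP Phases}
\label{model}

The GmSUGRA gaugino masses obey the one-loop invariant relation~\cite{LN,Ahmed}
\begin{equation}
\frac{M_3}{\alpha_3}=\frac52\,\frac{M_1}{\alpha_1}-\frac32\,\frac{M_2}{\alpha_2}\,,
\label{gaugino}
\end{equation}
with $\alpha_{1,2,3}^{-1}\simeq57,\,30,\,12$ near 2 TeV. We let $M_1$ and $M_2$ be complex. The Higgs soft masses are free, so $\mu$ and $m_A$ can serve as inputs. From now on all parameters are weak-scale ones. Our bounds use only the MSSM neutralino and Higgs sectors, so they also hold outside the GmSUGRA.

Let $m>0$ be the LSP mass and $N$ its unit vector in the basis $(\tilde B,\tilde W,\tilde H_d,\tilde H_u)$. Define $z=c_WN_2-s_WN_1$ and $\eta=c_\beta N_3-s_\beta N_4$. The mass equation ${\cal M}N=mN^*$ reads
\begin{align}
M_1N_1-s_WM_Z\eta&=mN_1^*\,, & M_2N_2+c_WM_Z\eta&=mN_2^*\,,\label{rowsg}\\
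M_Zc_\beta z-\mu N_4&=mN_3^*\,, & -M_Zs_\beta z-\mu N_3&=mN_4^*\,.\label{rowsh}
\end{align}
We take $|\mu|,|M_2|>m$ and $\tan\beta>1$. Eqs.~(\ref{rowsh}) and their conjugates give
\begin{equation}
N_3=-M_Z\frac{mc_\beta z^*+\mu^*s_\beta z}{|\mu|^2-m^2}\,,\qquad
N_4=M_Z\frac{ms_\beta z^*+\mu^*c_\beta z}{|\mu|^2-m^2}\,.
\label{N34}
\end{equation}
Here $z\neq0$, since otherwise Eqs.~(\ref{N34}) and (\ref{rowsg}) would force $N=0$. We define
\begin{equation}
\kappa=\frac{M_Z^2|z|^2}{|\mu|^2-m^2}\,,\qquad
\hat\mu=\mu^*\frac{z^2}{|z|^2}=|\mu|e^{i\phi}\,.
\end{equation}
For a Bino-like LSP, $\phi\simeq-\arg(\mu M_1)$. For real parameters, $\sin\phi=0$. The $Z$ coupling is proportional to
\begin{equation}
D\equiv|N_3|^2-|N_4|^2=\kappa\,|\cos2\beta|\,.
\label{D}
\end{equation}

We write the Higgs couplings as ${\cal L}=-\frac12(y_hh+y_HH)\chi\chi+{\rm h.c.}$ With $v=246.2$ GeV and the Higgs mixing angle $\alpha$, Eq.~(\ref{N34}) gives
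\begin{align}
y_h&=-\frac{2M_Zz}{v}(s_\alpha N_3+c_\alpha N_4)
=-\frac{2\kappa}{v}\left[m\sin(\beta-\alpha)+\hat\mu\cos(\alpha+\beta)\right],\label{yh}\\
y_H&=\frac{2M_Zz}{v}(c_\alpha N_3-s_\alpha N_4)
=-\frac{2\kappa}{v}\left[m\cos(\beta-\alpha)+\hat\mu\sin(\alpha+\beta)\right].\label{yH}
\end{align}
For real parameters, such expressions are familiar from the study of blind spots~\cite{HW,blind}. Eliminating $\hat\mu$ yields the sum rule
\begin{equation}
y_H\cos(\alpha+\beta)-y_h\sin(\alpha+\beta)=\frac{2m}{v}\,D\,.
\label{sum}
\end{equation}
It holds for any phases and involves no expansion in $M_Z/|\mu|$ or $M_Z/m_A$.

The scalar and pseudoscalar couplings of $h$ are $y_S={\rm Re}\,y_h$ and $y_P={\rm Im}\,y_h$. The latter is also tied to the $Z$ coupling:
\begin{equation}
|y_P|=\frac{2P}{v}\,D\,,\qquad
P\equiv\left|\mu\sin\phi\,\frac{\cos(\alpha+\beta)}{\cos2\beta}\right|.
\label{P}
\end{equation}
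In the decoupling limit $\alpha=\beta-\pi/2$, we have $P=|\mu\tan2\beta\sin\phi|$.

\section{The Electroweak Fine Tuning}
\label{ewft}

The measure $\DEW$ is the largest term in the minimization condition for $M_Z^2/2$, divided by $M_Z^2/2$~\cite{Baer}. One of these terms is $|\mu|^2$, so
\begin{equation}
\DEW\ge2|\mu|^2/M_Z^2\,,
\end{equation}
and $\DEW\le50$ requires $|\mu|\le456$ GeV.

We now show that no choice of phases makes $D$ small when $|\mu|$ is small. Eq.~(\ref{N34}) gives $M_Zz\eta=-\kappa(m+\hat\mu\sin2\beta)$. The second of Eqs.~(\ref{rowsg}) then implies
\begin{equation}
c_W|N_2|\le\delta\,|z|\,,\qquad
\delta=a\,\frac{|m+\hat\mu\sin2\beta|}{|\mu|^2-m^2}\,,\qquad
a=\frac{c_W^2M_Z^2}{|M_2|-m}\,.
\end{equation}
Hence $s_W|N_1|$ lies between $(1-\delta)|z|$ and $(1+\delta)|z|$. Also, $|N_3|^2+|N_4|^2\le M_Z^2|z|^2/(|\mu|-m)^2$. The normalization of $N$ gives
\begin{equation}
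(1-\delta)^2\le\frac{s_W^2}{|z|^2}\le1+2\delta+\frac{\delta^2}{c_W^2}+\frac{s_W^2M_Z^2}{(|\mu|-m)^2}\,,
\label{zb}
\end{equation}
where the left inequality needs $\delta\le1$. We multiply the right inequality by $|\mu|^2-m^2$ and use $2am-m^2\le a^2$. The result is
\begin{equation}
D\ge\frac{s_W^2M_Z^2|\cos2\beta|}{B}\,,\quad
B=|\mu|^2+2a|\mu|\sin2\beta+a^2+\Big(\frac{a^2}{c_W^2}+s_W^2M_Z^2\Big)\frac{|\mu|+m}{|\mu|-m}\,.
\label{Dmin}
\end{equation}

\section{Analytic Procedure and Phenomenological Constraints}
\label{proc}

We use $M_Z=91.19$ GeV, $\Gamma_Z=2.495$ GeV, $s_W^2=0.231$, $m_h=125.1$ GeV and $\Gamma_h=4.1$ MeV. The neutralino DM fraction is $\xi=\Omega h^2/0.12$, and we require $\xi\le1$. Our assumptions are as follows.

\medskip\noindent\textbf{(1) Mass constraints}

We take $35\GeV\le m\le65\GeV$, which covers both poles, and $|\mu|,|M_2|>m$. For the fine-tuning bound only, we also take $|\mu|\ge100$ GeV, as LEP2 suggests, and $|M_2|\ge200$ GeV. The last condition follows from Eq.~(\ref{gaugino}) for $|M_1|\le80$ GeV and $|M_3|\ge1.8$ TeV.

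\medskip\noindent\textbf{(2) Higgs constraints}

We neglect loop-induced CP mixing among the Higgs bosons. Their couplings to the nucleon are $F_{h,H}\,m_N/v$, where
\begin{equation}
F_h=f_U\frac{c_\alpha}{s_\beta}-f_D\frac{s_\alpha}{c_\beta}\,,\qquad
F_H=f_U\frac{s_\alpha}{s_\beta}+f_D\frac{c_\alpha}{c_\beta}\,.
\end{equation}
The lattice inputs adopted in Ref.~\cite{Bao} give $f_U\simeq0.150$ and $f_D\simeq0.144$ for the sums over up-type and down-type quarks. We require $h$ to be Standard-Model-like, in the sense that
\begin{equation}
F_h\ge0.28\,,\quad F_H\ge0\,,\quad\cos(\alpha+\beta)\ge0\,,\quad\sin(\alpha+\beta)\ge0.85\,.
\label{higgs}
\end{equation}
In the decoupling limit these hold for all $\tan\beta\ge3.6$. No other restriction is placed on $m_H$.

\medskip\noindent\textbf{(3) LZ constraints}

We keep $Z$, $h$ and $H$ exchange and neglect the exchange of the heavy squarks. With the reduced mass $m_r$, the cross sections are~\cite{JKG}
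\begin{equation}
\sigma_n^{SD}=\frac{3G_F^2m_r^2}{2\pi}\,a_n^2D^2\,,\qquad
\sigma^{SI}=\frac{m_r^2m_N^2}{\pi v^2}\left(\frac{F_h\,y_S}{m_h^2}+\frac{F_H\,{\rm Re}\,y_H}{m_H^2}\right)^2.
\label{xs}
\end{equation}
The same lattice inputs give $a_n=\Delta u_n-\Delta d_n-\Delta s_n=-1.162$. The contribution of $y_P$ to scattering is suppressed by the squared halo velocity.

The strongest SI limit of LZ is $2.2\times10^{-48}\cm^2$, at 40 GeV~\cite{LZ}. Its $90\%$ C.L. curves vary slowly over our mass range. In place of the tabulated curves we use the round, slightly weaker values
\begin{equation}
\xi\sigma^{SI}\le3\times10^{-48}\cm^2\,,\qquad\xi\sigma_n^{SD}\le5\times10^{-43}\cm^2\,.
\label{LZ}
\end{equation}

\medskip\noindent\textbf{(4) Relic density constraint}

We assume standard freeze-out, with kinetic equilibrium and no entropy injection. The yield $Y$ then obeys~\cite{GG}
\begin{equation}
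\frac{dY}{dT}=\lambda\sv\,(Y^2-\Yeq^2)\,,\qquad
\lambda=\sqrt{\frac{\pi}{45}}\,g_*^{1/2}M_{Pl}\,,\qquad
\Yeq=\frac{45\,x^2K_2(x)}{2\pi^4h_{\rm eff}}\,,
\label{boltz}
\end{equation}
where $x=m/T$ and $M_{Pl}=1.221\times10^{19}$ GeV. The final yield is $\xi Y_*$, with $Y_*=4.38\times10^{-10}\GeV/m$. We need only three loose properties of the equation of state~\cite{DHS}. These are $g_*^{1/2}\le10$ below 3.3 GeV, $g_*^{1/2}\ge7.5$ above 0.4 GeV, and $70\le h_{\rm eff}\le90$ between 1.7 and 3.3 GeV.

\medskip
We now turn Eq.~(\ref{boltz}) into inequalities. As the Universe cools, $\Yeq$ falls, while $dY/dT$ vanishes wherever $Y=\Yeq$. So $Y$ stays above $\Yeq$ and falls monotonically. Integrating $-d(1/Y)/dT=\lambda\sv(1-\Yeq^2/Y^2)$ from $0$ to $m/x$, we obtain
\begin{equation}
\left[1-\frac{\Yeq^2(x)}{\xi^2Y_*^2}\right]A(x)\le\frac1\xi\le\frac{Y_*}{\Yeq(x)}+A(x)\,,\qquad
A(x)\equiv Y_*\int_0^{m/x}\!\lambda\sv\,dT\,.
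\label{two}
\end{equation}
Since $\Yeq(20)\ge5.9\times10^{-10}$ and $Y_*\le1.26\times10^{-11}$, every solution with $\xi\le1$ satisfies
\begin{equation}
\xi A(20)\ge0.975\,.
\label{need}
\end{equation}

Let $A_Z$, $A_S$ and $A_P$ be the values of $A$ computed from the $Z$ resonance alone and from the $y_S^2$ and $y_P^2$ parts of the $h$ resonance alone. These three do not interfere in the total cross section. Their shares of the annihilation are
\begin{equation}
r_i=A_i(20)/A(20)\,,\qquad r=r_Z+r_S+r_P\,.
\end{equation}
The denominator includes every channel, such as light stau exchange. We call a point a pole solution if $r>1/2$, and a pure pole solution if $r\simeq1$. Coannihilation raises $\Yeq$ and dilutes the $A_i$, so it leaves our upper bounds on the $r_i$ valid.

With $b=\sqrt{1-4m^2/s}$, the decay widths into two LSPs are
\begin{equation}
\Gamma(Z\to\chi\chi)=\frac{M_Z^3D^2b^3}{24\pi v^2}\,,\qquad
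\Gamma(h\to\chi\chi)=\frac{m_h}{16\pi}\,(y_S^2b^3+y_P^2b)\,.
\end{equation}
For a mediator of mass $M$ and width $\Gamma$, the Breit--Wigner cross sections are therefore
\begin{gather}
\sigma_i=\frac{c_i}{8}\,s\,b^{\,n-2}L(s)\,,\qquad
L(s)=\frac1\pi\frac{M\Gamma}{(s-M^2)^2+M^2\Gamma^2}\,,\label{BW}\\
c_Z=\frac{8\pi D^2}{v^2}\,,\qquad c_{S,P}=\frac{4\pi y_{S,P}^2}{m_h^2}\,,
\end{gather}
with $n=3$ for $i=Z,S$ and $n=1$ for $i=P$. The thermal average is~\cite{GG}
\begin{equation}
\sv=\frac{1}{8m^4TK_2^2(x)}\int_{4m^2}^\infty\sigma\,(s-4m^2)\sqrt s\,K_1(\sqrt s/T)\,ds\,.
\end{equation}
We set $\sqrt s=2m(1+\epsilon)$ and define $\theta$ by
\begin{equation}
\frac{K_1(\sqrt s/T)}{K_2^2(x)}=\theta\,m\left(\frac{2}{\pi T\sqrt s}\right)^{1/2}e^{-2x\epsilon}\,.
\end{equation}
The functions $k_\nu(t)=\sqrt{2t/\pi}\,e^tK_\nu(t)$ obey~\cite{DLMF}
\begin{equation}
1\le k_1\le1+\frac{3}{8t}\,,\qquad0\le k_2-1-\frac{15}{8t}\le\frac{105}{128t^2}\,.
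\end{equation}
Hence $\theta\le1$ always, and $\theta\ge0.88$ for $x\ge30$. The remaining temperature integral is
\begin{equation}
\int_0^{m/x}T^{-3/2}e^{-2m\epsilon/T}dT=\sqrt{\frac{\pi}{2m\epsilon}}\,\erfc\sqrt{2x\epsilon}\,.
\end{equation}
Using $b^2=2\epsilon(1+\epsilon/2)/(1+\epsilon)^2$, we find
\begin{gather}
A_i(x)=1.413\times10^9\GeV^2\;\overline{g_*^{1/2}\theta}\;c_i\int_{4m^2}^\infty L(s)\,W_n\,ds\,,\label{Ai}\\
W_3=\epsilon\,(1+\epsilon)^{3/2}(1+\epsilon/2)^{3/2}\erfc\sqrt{2x\epsilon}\,,\\
W_1=\tfrac12(1+\epsilon)^{7/2}(1+\epsilon/2)^{1/2}\erfc\sqrt{2x\epsilon}\,.
\end{gather}
The bar denotes an average with positive weight.

Now take $x=20$ and $u=40\epsilon$. Then $40W_3\le u\,e^{9u/160}\erfc\sqrt u$, and this function has its maximum $0.173$ near $u=0.75$. For $W_1$ we use $\erfc\sqrt u\le e^{-u}$. Thus
\begin{equation}
W_3\le4.4\times10^{-3}\,,\qquad W_1\le\tfrac12\,.
\label{Wmax}
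\end{equation}
With $\langle W\rangle=\int_{4m^2}^\infty LW\,ds$, Eq.~(\ref{Ai}) gives at $x=20$
\begin{equation}
\begin{gathered}
A_Z\le5.86\times10^6\,D^2\langle W_3\rangle_Z\,,\\
A_S\le1.14\times10^7\,y_S^2\langle W_3\rangle_h\,,\qquad
A_P\le1.14\times10^7\,y_P^2\langle W_1\rangle_h\,.
\end{gathered}
\label{Amax}
\end{equation}
Because $\int L\,ds\le1$, Eq.~(\ref{Wmax}) bounds these averages however closely $2m$ is tuned to the pole.

\section{Results}
\label{res}

\noindent\textbf{(1) Bounds on the couplings}

For $m\ge35$ GeV, Eq.~(\ref{xs}) gives $\sigma_n^{SD}\ge2.85\times10^{-38}D^2\cm^2$. Therefore
\begin{equation}
\xi D^2\le1.76\times10^{-5}\,.
\label{Db}
\end{equation}

For $y_S$ there are two cases. If $y_S\,{\rm Re}\,y_H\ge0$, the two SI amplitudes add. Then $\sigma^{SI}\ge4.8\times10^{-43}y_S^2\cm^2$, so $\xi y_S^2\le6.3\times10^{-6}$. If $y_S\,{\rm Re}\,y_H<0$, the SI cross section may vanish. But now the two terms in the real part of the sum rule (\ref{sum}) have the same sign, so
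\begin{equation}
|y_S|\sin(\alpha+\beta)+|{\rm Re}\,y_H|\cos(\alpha+\beta)=\frac{2m}{v}\,D\,.
\end{equation}
With Eq.~(\ref{higgs}) and $m\le65$ GeV this gives $y_S^2\le0.386\,D^2$, and Eq.~(\ref{Db}) applies. In both cases
\begin{equation}
\xi y_S^2\le6.8\times10^{-6}\,.
\label{yb}
\end{equation}
So even an exact $h$--$H$ cancellation hardly weakens the bound on $y_S$.

\medskip\noindent\textbf{(2) The $Z$ pole and the CP-conserving Higgs pole}

Eq.~(\ref{need}) gives $r_i\le\xi A_i(20)/0.975$. We insert Eqs.~(\ref{P}), (\ref{Wmax}), (\ref{Amax}), (\ref{Db}) and (\ref{yb}). The fraction $\xi$ drops out, leaving
\begin{equation}
r_Z\le0.466\,,\qquad r_S\le0.35\,,\qquad r_P\le\left(\frac{P}{12\GeV}\right)^2.
\label{ri}
\end{equation}
The first two cannot be saturated together. For $m\le54$ GeV the narrow Higgs resonance sits at $\epsilon\ge0.158$, where $W_3<9\times10^{-5}$, so $r_S<0.01$. For $m\ge54$ GeV the weight of the $Z$ line above threshold is at most $M_Z\Gamma_Z/[\pi(4m^2-M_Z^2)]<0.022$, so $r_Z<0.011$. We arrive at our main bound,
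\begin{equation}
r\le\left(\frac{P}{12\GeV}\right)^2+
\begin{cases}0.48\,,&35\GeV\le m\le54\GeV\,,\\0.37\,,&54\GeV\le m\le65\GeV\,.\end{cases}
\label{main}
\end{equation}

Eqs.~(\ref{ri}) and (\ref{main}) have three consequences, for every $|\mu|$, $\xi$ and slepton spectrum.
\begin{itemize}
\item $Z$ exchange never supplies half of the annihilation, whatever the phases.
\item Real parameters have $P=0$, so they admit no pole solution. This covers the pole scenarios of Ref.~\cite{Ahmed} and the $\mu<0$ windows of Refs.~\cite{Barman,Khan}.
\item A pure Higgs-pole solution needs $P\ge9.5$ GeV. At large $\tan\beta$ in the decoupling limit, this means $|\sin\phi|\gtrsim4.7\GeV\times\tan\beta/|\mu|$.
\end{itemize}

The bounds scale linearly with the limits in Eq.~(\ref{LZ}). If both limits are doubled, real parameters still give $r\le0.96$. As a check, for a pure CP-conserving Higgs pole without $H$ exchange, Eqs.~(\ref{need}) and (\ref{Amax}) give $\xi\sigma^{SI}\gtrsim1\times10^{-47}\cm^2$. The numerical floor of Ref.~\cite{Bao} lies just above the first LZ limit, about $1.6\times10^{-47}\cm^2$ at this mass~\cite{Barman}. Our bound is on the conservative side of it, as it should be.

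\medskip\noindent\textbf{(3) Fine-tuning}

SD limits are known to push $|\mu|$ upwards~\cite{Cao}. Eq.~(\ref{Dmin}) makes this explicit for all phases, and with no assumption on how the LSP is produced. Together with Eq.~(\ref{Db}) it requires
\begin{equation}
B\ge4.57\times10^5\GeV^2\,\sqrt\xi\,|\cos2\beta|\,.
\label{Breq}
\end{equation}
The function $B$ increases with $a$, $m$ and $\sin2\beta$, so we use the largest values $a=47.4$ GeV and $m=65$ GeV. It is convex in $|\mu|$, so its maximum on an interval is at an endpoint.

For $\tan\beta\ge10$ we find $B\le4.43\times10^5\GeV^2$ on $100\le|\mu|/{\rm GeV}\le650$, while $\xi=1$ needs $4.47\times10^5\GeV^2$. For $\tan\beta\ge4$ we find $B\le3.96\times10^5\GeV^2$ up to 600 GeV, while $4.03\times10^5\GeV^2$ is needed. Hence, for $\xi=1$,
\begin{equation}
\begin{aligned}
&|\mu|>650\GeV\,,&&\DEW>100&&(\tan\beta\ge10)\,,\\
&|\mu|>600\GeV\,,&&\DEW>86&&(\tan\beta\ge4)\,.
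\end{aligned}
\label{ft}
\end{equation}
If instead $\DEW\le50$, then $B\le2.26\times10^5\GeV^2$ and $2.38\times10^5\GeV^2$ in the two cases. Eq.~(\ref{Breq}) then gives $\xi<0.26$ and $\xi<0.35$.

\medskip\noindent\textbf{(4) CP-violating Higgs-pole solutions}

We now show that the possibility left open by Eq.~(\ref{main}) is realized. Take $\mu$ and $M_2$ real, with
\begin{equation}
0.7\TeV\le-\mu\le1.5\TeV\,,\qquad M_2\ge1.5\TeV\,.
\end{equation}
Let the sfermions and the heavy Higgs bosons lie above 3 TeV. The decoupling limit then applies, and their contributions to annihilation are far below one percent. For each $m$ in $[60,62.3]$ GeV, fix $\beta$ and $\phi$ by
\begin{equation}
\hat\mu\sin2\beta=-m+i\,\frac{|\mu|^2-m^2}{\Lambda}\,,\qquad\Lambda=13\TeV\,.
\label{family}
\end{equation}
This gives $16<\tan\beta<21$.

These data define an exact mass eigenstate. The phase $\phi$ fixes that of $z$ up to a sign. Eq.~(\ref{N34}) gives $N_3$ and $N_4$, and the second of Eqs.~(\ref{rowsg}) gives $N_2$. Then $N_1=(c_WN_2-z)/s_W$, and normalization fixes $|z|$. Finally, the first of Eqs.~(\ref{rowsg}) defines $M_1$. This state is the lightest neutralino. Indeed, the gaugino-Higgsino block of ${\cal M}$ has norm $M_Z$, so by Weyl's inequality three neutralinos have masses of at least $\min(|\mu|,M_2)-M_Z$.

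Along this family $\delta=a/\Lambda<4\times10^{-4}$, so Eq.~(\ref{zb}) gives $0.994\le|z|^2/s_W^2\le1.001$. From Eq.~(\ref{yh}),
\begin{equation}
y_S=0\,,\qquad|y_P|=\frac{2M_Z^2|z|^2}{v\Lambda}\,,\qquad
1.42\times10^{-6}\le y_P^2\le1.45\times10^{-6}\,.
\end{equation}

At $m=60$ GeV the resonance is at $\epsilon=0.0425$, where $W_1<0.0382$ for $x=20$. Eq.~(\ref{Amax}) gives $A_P<0.635$. Since $D<3.96\times10^{-3}$, it also gives $A_Z<0.01$. With $Y_*/\Yeq(20)<0.013$, the right inequality in Eq.~(\ref{two}) yields $\xi>1.5$.

At $m=62.3$ GeV the resonance is at $\epsilon=4.01\times10^{-3}$. This is more than one hundred widths above threshold, so it is still narrow. We keep only the annihilation during $30\le x\le150$, where $g_*^{1/2}\theta\ge6.6$. Eq.~(\ref{Ai}) gives
\begin{equation}
A(30)\ge3.74\times10^6\,y_P^2\left[\erfc\sqrt{60\epsilon}-\erfc\sqrt{300\epsilon}\,\right]\ge1.36\times10^6\,y_P^2\,,
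\label{Alow}
\end{equation}
where the bracket is $0.488-0.121$. Thus $A(30)>1.9$. Since $\Yeq(30)<0.01\,Y_*$, the left inequality in Eq.~(\ref{two}) yields $\xi<0.53$.

The abundance is continuous in $m$. Therefore, for every $|\mu|$ in $[0.7,1.5]$ TeV, there is an LSP mass between 60 and 62.3 GeV with $\Omega h^2=0.12$.

It remains to check the scattering rates. Only $H$ contributes to $\sigma^{SI}$, with ${\rm Re}\,y_H=2\kappa m|\cot2\beta|/v$ and $F_H<\frac12F_h\tan\beta$. Its amplitude equals that of an $h$ coupling smaller than $4\times10^{-4}$. Eq.~(\ref{xs}) then gives
\begin{equation}
\sigma^{SI}<10^{-49}\cm^2\,,\qquad
\sigma_n^{SD}\simeq1.1\times10^{-43}\cm^2\left(\frac{1\TeV}{|\mu|}\right)^4.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccc|}
\hline\hline
 & BMP1 & BMP2 & BMP3\\
\hline
$\mu$ (GeV) & $-700$ & $-1000$ & $-1500$\\
$\tan\beta$ & 19.5 & 20.4 & 16.3\\
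$\arg M_1$ & $32^\circ$ & $52^\circ$ & $71^\circ$\\
$P$ (GeV) & 38 & 77 & 174\\
$2|\mu|^2/M_Z^2$ & 118 & 241 & 541\\
\hline
$D$ & $3.9\times10^{-3}$ & $1.9\times10^{-3}$ & $8.5\times10^{-4}$\\
$\sigma_n^{SD}$ (cm$^2$) & $4.5\times10^{-43}$ & $1.1\times10^{-43}$ & $2.1\times10^{-44}$\\
\hline\hline
\end{tabular}
\caption{Three members of the family (\ref{family}), evaluated at $|M_1|\simeq m=61$ GeV. The entries change by at most about $2\%$ over the mass interval in which $\Omega h^2=0.12$ is reached.}
\label{tab}
\end{table}

Table~\ref{tab} lists three benchmark points (BMP). BMP1 lies at the edge of the SD limit. It shows that, under the constraints of Section~\ref{proc}, the bound $|\mu|>650$ GeV is within $8\%$ of the best possible one. BMP2 and BMP3 are safely below both limits.

The choice $y_S=0$ is a convenience and not a tuning. LZ allows $|y_S|\simeq2\times10^{-3}$, while for $|\mu|\ge1$ TeV each of the two terms that cancel in $y_S$ is below $10^{-3}$. Loop corrections of the size found in Ref.~\cite{Bao}, up to $50\%$ in the rates, would not bring these points to the limits. A correction to $y_P$ can be absorbed in $\Lambda$.

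Kinetic equilibrium can fail near a narrow resonance~\cite{Binder}. Here it is maintained by $Z$ exchange with the light fermions, at a rate we estimate as $2\times10^2\,G_F^2D^2T^6/m$. At the lowest temperature used in Eq.~(\ref{Alow}), this is roughly 50 times the Hubble rate for BMP2 and 10 times for BMP3.

\section{LHC and Other Searches}
\label{lhc}

The bounds in Eq.~(\ref{main}) use no electroweakino search at the LHC, so they do not depend on how the Higgsinos decay. For the new solutions we compare with published limits and perform no recast. For a light Bino, ATLAS excludes Higgsinos up to 900 GeV and Winos up to 1060 GeV~\cite{ATLAS}. A recent recast finds the same Higgsino reach~\cite{BSS}. This removes BMP1, while the solutions with $|\mu|\ge1$ TeV lie beyond it. Eq.~(\ref{gaugino}) puts their gluino above 4 TeV.

With CP violation, LZ alone does not exclude a subdominant neutralino with natural $\mu$. Take $|\mu|=450$ GeV, $\tan\beta=10$, $M_2\ge1.5$ TeV and $m=62.3$ GeV, and choose $\phi$ so that $y_S=0$. Then $y_P^2>2.4\times10^{-5}$, and Eq.~(\ref{Alow}) gives $A(30)>32$. Eq.~(\ref{two}) yields $\xi<0.04$, so $\xi\sigma_n^{SD}<1.1\times10^{-43}\cm^2$. Such Higgsinos are, however, within the LHC reach when they decay to $W$, $Z$ and $h$.

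For the family (\ref{family}), the invisible Higgs branching ratio is below $3\times10^{-4}$. By Eq.~(\ref{BW}), the annihilation rate today is
\begin{equation}
\sigma v\simeq\frac{y_P^2\,m_h\Gamma_h}{(m_h^2-4m^2)^2}<6\times10^{-28}\cm^3/{\rm s}\,.
\end{equation}
This is an order of magnitude below the dwarf galaxy limits~\cite{Fermi}.

The phase also induces electric dipole moments (EDMs), and the electron limit is $|d_e|<4.1\times10^{-30}\,e\cm$~\cite{JILA}. Here we give only order-of-magnitude estimates. Since $\mu M_2$ is real, the chargino mass matrix conserves CP. The leading two-loop electroweakino term is then the $WW$ diagram, which is known to be small for a Bino phase~\cite{LPR}. Both it and the one-loop term are proportional to ${\rm Im}(\mu M_1)$:
\begin{align}
|d_e^{\rm 2\,loop}|&\sim\frac{e\,g^2g'^2}{(16\pi^2)^2}\,
\frac{m_e\,m\sin2\beta\,|\sin\phi|}{|\mu|^3}\,\ln\frac{|\mu|^2}{M_W^2}\,,\\
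|d_e^{\rm 1\,loop}|&\sim\frac{e\,g'^2}{16\pi^2}\,
\frac{m_e\,m\,|\mu\sin\phi|\tan\beta}{m_{\tilde e}^4}\,\ln\frac{m_{\tilde e}^2}{|\mu|^2}\,.
\end{align}
For BMP2 the first is about $5\times10^{-31}\,e\cm$. The second is about $10^{-30}\,e\cm$ for $m_{\tilde e}=15$ TeV. Eq.~(\ref{gaugino}) also gives $M_3$ a phase of order $0.1$, whose one-loop effect on hadronic EDMs decouples with the squark masses. Raising the sfermion masses leaves the construction of Section~\ref{res} unchanged, but it gives up the sub-TeV sleptons of Ref.~\cite{Ahmed}.

\section{Discussions and Conclusion}
\label{dc}

We have determined the status of the $Z$-pole and Higgs-pole scenarios without a scan. The sum rule (\ref{sum}) prevents an $h$--$H$ cancellation from hiding a large scalar coupling, and Eq.~(\ref{Wmax}) limits what a $p$-wave resonance can achieve. As a result, LZ closes the $Z$ pole for all phases and the Higgs pole for all real parameters. The exclusions of Ref.~\cite{Ahmed}, which reached 300 and 460 GeV, and that of Ref.~\cite{Bao} are thereby extended to all Higgsino masses.

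The Higgs pole survives with CP violation, because the $s$-wave weight $W_1$ can be a hundred times larger than the $p$-wave weight $W_3$. A pure Higgs-pole solution needs $P\ge9.5$ GeV, and we constructed solutions with the observed DM density that pass LZ and lie beyond the LHC mass limits. They are not natural. By Eq.~(\ref{ft}), no neutralino in our mass range can form all of the DM with $\DEW\le50$ and $\tan\beta\ge4$.

These results rest on tree-level couplings and the assumptions of Section~\ref{proc}. They do not exclude points that annihilate mainly through light staus. We have not treated the Higgsino LSP, for which see Ref.~\cite{BBS}. Our solutions are weak-scale MSSM points that obey the GmSUGRA gaugino relation, with $m_h$ as an input. Their GUT-scale scalar parameters, their full $\DEW$ and precise EDM values remain to be computed.

The solutions can be tested. A tenfold improvement of the SD limit in Eq.~(\ref{LZ}) would cover $|\mu|\lesssim1.2$ TeV, and the signal would be SD scattering of a particle near 61 GeV.

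\end{document}
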